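\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bs}{\mathbf{s}}

\numberwithin{equation}{section}

\begin{document}

\title{Permutations fixing a $k$-set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard, Ford and Green proved that a random permutation of $n$ letters fixes some set of size $k$ with probability $\asymp k^{-\delta}(1+\log k)^{-3/2}$, uniformly for $1\le k\le n/2$, where $\delta=1-\frac{1+\log\log 2}{\log 2}$. In this note we give a short, self-contained proof. Taking the cycles in the order supplied by Feller's coupling, rather than in order of length, removes the need for a sieve and for estimates on uniform order statistics.
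\end{abstract}

\maketitle

\section{Introduction and notation}

Choose $\pi$ uniformly from the symmetric group $\cS_n$, and let $1\le k\le n/2$. How likely is it that $\pi$ maps some $k$-element set to itself? Such a set is a union of cycles, so we are asking for the probability that $k$ is a subset sum of the cycle lengths of $\pi$. We call this probability $i(n,k)$. We write $X\ll Y$ or $Y\gg X$ when $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ when $X\ll Y\ll X$.

{\L}uczak and Pyber \cite{LP} showed that $i(n,k)\ll k^{-1/100}$. For the limit of $i(n,k)$ as $n\to\infty$, Diaconis, Fulman and Guralnick \cite{DFG} gave a lower bound of order $(\log k)/k$, and Pemantle, Peres and Rivin \cite{PPR} obtained the estimate $k^{-\delta+o(1)}$, with
\[
\delta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots.
\]
The order of magnitude was found by Eberhard, Ford and Green \cite{EFG}, who adapted Ford's work \cite{Ford1,Ford2} on the analogous problem of integers with a divisor in a given interval. Our purpose is to reprove their theorem.

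\begin{theorem}[Eberhard, Ford and Green]\label{main}
For all integers $n$ and $k$ with $1\le k\le n/2$,
\[
i(n,k)\asymp k^{-\delta}(1+\log k)^{-3/2}.
\]
\end{theorem}

The proof in \cite{EFG} uses a sieve and some mixed moment estimates to pass to independent Poisson cycle counts. Its upper bound then rests on \cite[Lemma 3.6]{Ford2}, which is the hardest part of Ford's argument. That lemma needs a uniform estimate of Smirnov type for order statistics, an identity of Abel, and volume bounds for order statistics that cluster. More recently Green and Sawhney \cite{GS} obtained an asymptotic formula for $\lim_{n\to\infty}i(n,k)$, through a much longer analysis of conditioned random walks with Poisson steps, and Burnette \cite{Bur} extended Theorem \ref{main} to the Ewens distributions. Both of these papers also work with independent Poisson cycle counts.

Much of the difficulty has one source. When cycles are sorted by length, it is easy to describe the $j$th length, but the quantity that matters is the \emph{sum} of the first $j$ lengths. We shall use a model in which these sums are the basic variables.

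Let $R$ be a random set which contains each positive integer $u$ independently with probability $1/u$, so that $1\in R$, and put $R_u=R\cap[1,u]$. The \emph{gaps} of a finite set $A$ of integers are the differences between consecutive elements, listed with multiplicity. Let $\sL(A)$ be the set of subset sums of the gaps, including $0$. Feller's coupling, recalled in Section \ref{sec-model}, says that the cycle lengths of $\pi$ are distributed as the gaps of $R_n\cup\{n+1\}$. Hence
\begin{equation}\label{model}
i(n,k)=\P\big(k\in\sL(R_n\cup\{n+1\})\big).
\end{equation}
Following \cite{Ford2,EFG}, we compare the chance of attaining one given sum with the mean number of sums attained. For us the latter is the nondecreasing function
\[
F(u)=\E|\sL(R_u)|.
\]
The comparison, proved in Section \ref{sec-local}, is as follows.

\begin{proposition}\label{local}
If $1\le k\le n/2$, then
\[
\frac1{4k^2}\sum_{u=1}^kF(u)\le i(n,k)\le 4\sum_{u=1}^\infty\frac{F(u)}{\max(u,k)^2}.
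\]
\end{proposition}

Throughout, $\mu=\log 2$. For integers $r\ge1$ we put
\begin{equation}\label{borel}
p_r=\frac{(r\mu)^{r-1}}{2^r\,r!}\asymp 2^{-\delta r}r^{-3/2},
\end{equation}
where the estimate follows from Stirling's formula and $e\mu/2=2^{-\delta}$. The two halves of the next proposition are proved in Sections \ref{sec-lower} and \ref{sec-upper}.

\begin{proposition}\label{global}
For every integer $r\ge1$,
\[
\frac{p_r}{6}\le\frac{F(2^r)}{2^r}\le 7\sum_{m>r}p_m.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\delta>0$, both bounds in Proposition \ref{global} have order $2^{-\delta r}r^{-3/2}$. As $F$ is nondecreasing and $F(1)=1$, we get
\[
F(u)\asymp u^{1-\delta}(1+\log u)^{-3/2}\qquad(u\ge1).
\]
The terms with $k/2<u\le k$ on the left of Proposition \ref{local} now give the lower bound. On the right, the terms with $u\le k$ sum to at most $F(k)/k$, and so
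\[
i(n,k)\ll\frac{F(k)}k+(1+\log k)^{-3/2}\sum_{u>k}u^{-1-\delta}\ll k^{-\delta}(1+\log k)^{-3/2}.\qedhere
\]
\end{proof}

Here is an informal explanation of the numbers $p_r$. Each dyadic interval doubles the room available for subset sums, and each element of $R$ at most doubles their number. So $\sL(R_{2^r})$ can be dense only if, for every $j\le r$, the top $j$ dyadic intervals hold at least $j-O(1)$ elements. They hold about $j\mu$ on average, so we are asking a random walk with upward drift $1-\mu$ to stay low for $r$ steps. The time at which this walk first reaches $1$ has the Borel distribution $(p_r)$, which accounts for both of the exponents $\delta$ and $3/2$.

Several ingredients are borrowed. The local-to-global strategy, the count of equal subset sums by their last differing index, the cyclic averaging in Lemma \ref{cyclic} and the doubling bound behind \eqref{doubling} all come from \cite{Ford2,EFG}. Lemmas \ref{feller} and \ref{hitting} are classical. Feller's coupling has been applied to invariant sets in \cite{BFJL,Bur}, as a means of comparing cycle counts with Poisson variables. What we add is to keep the \emph{order} of the gaps throughout. The local-to-global step then reduces to looking at one gap, and the upper bound reduces to the hitting time theorem. The borrowed ingredients are all proved below, so nothing is assumed beyond Stirling's formula and elementary probability.

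\section{A model for the cycle lengths}\label{sec-model}

The following fact goes back to Feller \cite{Fel}; see also \cite{ABT}. It implies \eqref{model}. We recall the standard proof by records, due to R\'enyi and Foata.

\begin{lemma}\label{feller}
The multiset of cycle lengths of a uniformly random $\pi\in\cS_n$ has the same distribution as the multiset of gaps of $R_n\cup\{n+1\}$.
\end{lemma}

\begin{proof}
Begin each cycle with its largest entry, list the cycles in increasing order of these entries, and erase the brackets. In the resulting word the cycles begin exactly at the records, meaning the entries that exceed all earlier ones. We therefore have a bijection from $\cS_n$ to the orderings of $\{1,\dots,n\}$. In a uniformly random ordering, the rank of the $u$th entry among the first $u$ is uniform on $\{1,\dots,u\}$, and these ranks are independent. So the set of positions of records is distributed as $R_n$.
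\end{proof}

In Sections \ref{sec-lower} and \ref{sec-upper} we construct $R$ by rounding a Poisson process, which is also a known device (compare \cite{Arr,Tung}). Let $s_1<s_2<\cdots$ be the arrival times of a Poisson process of rate $1$ on $(0,\infty)$, let $s_0=0$, and set
\begin{equation}\label{rounding}
t_j=\lceil e^{s_j}\rceil,\qquad R=\{t_0,t_1,t_2,\dots\}.
\end{equation}
An integer $u\ge2$ belongs to this set if and only if there is an arrival in $(\log(u-1),\log u]$. These events are independent and have probability $1-\frac{u-1}{u}=\frac1u$, so \eqref{rounding} has exactly the required distribution. Some of the $t_j$ may coincide, but a difference equal to zero has no effect on a set of subset sums.

\section{The local-to-global principle}\label{sec-local}

Put $L_u=\sL(R_u\cup\{u\})$. This is a subset of $\{0,\dots,u-1\}$ which depends only on $R\cap[1,u-1]$. Adjoining $u$ to $R_u$ appends at most one gap, so
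\begin{equation}\label{LF}
F(u)\le\E|L_u|\le2F(u).
\end{equation}
For $1\le u<v$, let $E_\ell(u,v)$ be the event that $u$ and $v$ are consecutive elements of $R$ and that $\ell-(v-u)\in L_u$. In words, $\ell$ is a sum of gaps of $R$, the last of which runs from $u$ to $v$. By independence,
\begin{equation}\label{onegap}
\begin{split}
\P(E_\ell(u,v))&=\frac1{uv}\prod_{u<w<v}\Big(1-\frac1w\Big)\cdot\P(\ell+u-v\in L_u)\\
&=\frac{\P(\ell+u-v\in L_u)}{v(v-1)}.
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition \ref{local} (Lower bound)]
Consider the events $E_k(u,v)$ with $u\le k<v\le k+u$. They are disjoint, because $R$ has at most one pair of consecutive elements with $u\le k<v$. Each implies the event in \eqref{model}, because $v\le2k\le n$. For fixed $u$, the number $k+u-v$ runs through all of $\{0,\dots,u-1\}$. Hence \eqref{onegap} gives
\[
i(n,k)\ge\frac1{4k^2}\sum_{u=1}^k\E|L_u|,
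\]
and we conclude by \eqref{LF}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} (Upper bound)]
On the event in \eqref{model}, the gaps of $R_n\cup\{n+1\}$ can be split into two nonempty classes with sums $k$ and $n-k$. Take the class that does not contain the gap ending at $n+1$. Let $\ell$ be its sum, and let its last gap run from $u$ to $v$. Then $v\le n$, so $u$ and $v$ are consecutive in $R$, and $E_\ell(u,v)$ occurs. The gaps up to $v$ have total length $v-1$, so $v-1\ge\ell\ge k$. Thus, by \eqref{onegap},
\[
i(n,k)\le\sum_{\ell\in\{k,n-k\}}\ \sum_{u\ge1}\ \sum_{v>\max(u,k)}\frac{\P(\ell+u-v\in L_u)}{v(v-1)}
\le2\sum_{u\ge1}\frac{\E|L_u|}{\max(u,k)^2}.
\]
Again we conclude by \eqref{LF}.
\end{proof}

\section{The lower bound in Proposition \ref{global}}\label{sec-lower}

Fix $r\ge1$ and put $T=r\mu$. Let $N$ be the number of arrivals in $(0,T]$, so that $R_{2^r}=\{t_0,\dots,t_N\}$ in the notation of \eqref{rounding}. Any nonnegative function $f$ of the list $\bs=(s_1,\dots,s_N)$ has mean
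\begin{equation}\label{density}
\E f=e^{-T}\sum_{m\ge0}\int_{\Omega_m}f(\bs)\,d\bs,\qquad\Omega_m=\{0<s_1<\dots<s_m\le T\},
\end{equation}
where $\Omega_0$ is a single point of measure $1$.

For $\bs\in\Omega_m$, write $a_j=t_j-t_{j-1}$. Let $Q(\bs)$ be the number of ordered pairs of sets $I,J\subseteq\{1,\dots,m\}$ such that
\begin{equation}\label{collision}
\sum_{i\in I}a_i=\sum_{i\in J}a_i,
\end{equation}
and define
\[
Z(\bs)=\sum_{j=0}^m2^je^{-s_j}.
\]
The term $j=0$ shows that $Z\ge1$. We shall use the second moment method with weight $1/Z$.

\begin{lemma}\label{second}
We have $\E(Q/Z^2)\le3\,\E(2^N/Z)$.
\end{lemma}

\begin{proof}
We bound the contribution of each pair $(I,J)$ to $\int_{\Omega_m}Q/Z^2$. Each of the $2^m$ pairs with $I=J$ contributes at most $\int_{\Omega_m}1/Z$.

Suppose that $I\ne J$, and let $j=\max(I\triangle J)$. Let $\bs'\in\Omega_{m-1}$ be the list obtained from $\bs$ by deleting $s_j$. The deletion removes one term of $Z$ and halves the later ones, so $Z(\bs)\ge Z(\bs')$. Equation \eqref{collision} determines $t_j$ in terms of $t_0,\dots,t_{j-1}$. Once $\bs'$ is fixed, it therefore confines $x=e^{s_j}$ to an interval of length $1$. Since $ds_j=dx/x$ and $x>e^{s_{j-1}}$, the admissible values of $s_j$ form a set of measure at most $e^{-s_{j-1}}=e^{-s'_{j-1}}$. So the pair contributes at most
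\[
\int_{\Omega_{m-1}}\frac{e^{-s'_{j-1}}}{Z(\bs')^2}\,d\bs'.
\]
There are $4^{j-1}\cdot2\cdot2^{m-j}=2^m2^{j-1}$ pairs with a given $j$, and
\[
\sum_{j=1}^m2^{j-1}e^{-s'_{j-1}}=Z(\bs').
\]
Altogether, then,
\[
\int_{\Omega_m}\frac Q{Z^2}\le\int_{\Omega_m}\frac{2^m}Z+2\int_{\Omega_{m-1}}\frac{2^{m-1}}Z,
\]
with the last term absent when $m=0$. Now sum over $m$ and use \eqref{density}.
\end{proof}

The next identity is Ford's cyclic averaging \cite[Section 2]{Ford2}, applied to the spacings between arrivals.

\begin{lemma}\label{cyclic}
We have $\E(1/Z\mid N=r-1)=1/r$.
\end{lemma}

\begin{proof}
Given $N=r-1$, the arrivals cut $[0,T]$ into intervals whose lengths $y_1,\dots,y_r$ are uniformly distributed on the simplex $y_1+\dots+y_r=T$. Their law is thus invariant under cyclic shifts. Extend $(y_j)$ periodically and put $z_j=2^je^{-(y_1+\dots+y_j)}$, so that $Z=z_0+\dots+z_{r-1}$. Since $2^re^{-T}=1$, the sequence $(z_j)$ also has period $r$. Shifting $(y_j)$ by $i$ places replaces $z_j$ by $z_{i+j}/z_i$, and hence replaces $1/Z$ by $z_i/Z$. The $r$ variables $z_0/Z,\dots,z_{r-1}/Z$ therefore have the same mean as $1/Z$, and their sum is $1$.
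\end{proof}

Let $\rho(x)$ be the number of $I\subseteq\{1,\dots,N\}$ with $\sum_{i\in I}a_i=x$. Then $\rho$ has support $\sL(R_{2^r})$, and $\sum_x\rho(x)=2^N$ and $\sum_x\rho(x)^2=Q$. Summing the inequality $1\ge2y-y^2$ over the support, with $y=\rho(x)/(3Z)$, gives
\[
|\sL(R_{2^r})|\ge\frac23\cdot\frac{2^N}Z-\frac19\cdot\frac Q{Z^2}.
\]
We take expectations, noting that $\E2^N<\infty$. By Lemma \ref{second} and then Lemma \ref{cyclic},
\[
F(2^r)\ge\frac13\,\E\frac{2^N}Z\ge\frac13\cdot\frac{2^{r-1}}r\,\P(N=r-1)=\frac{(r\mu)^{r-1}}{6\,r!}=\frac{2^rp_r}6.
\]
This is the lower bound in Proposition \ref{global}.

\section{The upper bound in Proposition \ref{global}}\label{sec-upper}

Fix $r\ge1$. For $1\le i\le r$, let $b_i$ be the number of arrivals in the interval $((r-i)\mu,(r-i+1)\mu]$. These are independent Poisson variables of mean $\mu$. Extend them to an infinite sequence of such variables, and consider the random walk
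\[
W_j=j-(b_1+\dots+b_j)\qquad(j\ge0).
\]
Let $0\le j\le r$. The set $\sL(R_{2^{r-j}})$ lies in $\{0,\dots,2^{r-j}-1\}$. By \eqref{rounding}, passing from $R_{2^{r-j}}$ to $R_{2^r}$ appends at most $b_1+\dots+b_j$ gaps, and each of them at most doubles the number of subset sums. Thus $|\sL(R_{2^r})|\le2^{r-W_j}$, and the best choice of $j$ gives
\begin{equation}\label{doubling}
2^{-r}|\sL(R_{2^r})|\le2^{-M}=\sum_{h>M}2^{-h},\qquad M=\max_{0\le j\le r}W_j.
\end{equation}

For each integer $h\ge1$, let $\tau_h$ be the first time at which the walk equals $h$. The steps are integers not exceeding $1$, so the walk skips no level on its way up. It tends to $+\infty$ almost surely by the law of large numbers, since $\mu<1$. Hence $\tau_h$ is almost surely finite, and $h>M$ if and only if $\tau_h>r$. Taking expectations in \eqref{doubling}, we obtain
\begin{equation}\label{passage}
\frac{F(2^r)}{2^r}\le\sum_{m>r}\sum_{h\ge1}2^{-h}\,\P(\tau_h=m).
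\end{equation}

These probabilities are given by the hitting time theorem (see \cite{HK}), which asserts equality in the next lemma. We need only the inequality, which is half of the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

\begin{lemma}\label{hitting}
For all $h,m\ge1$ we have $\P(\tau_h=m)\le\frac hm\,\P(W_m=h)$.
\end{lemma}

\begin{proof}
Fix a sequence of $m$ steps with sum $h$. Its $m$ cyclic shifts are equally likely, so it is enough to show that at most $h$ of them first reach $h$ at time $m$. Repeat the steps periodically, and let $w_0=0,w_1,w_2,\dots$ be the partial sums. If the shift by $i$ places first reaches $h$ at time $m$, then
\[
w_j<w_i+h\qquad(i\le j<i+m).
\]
Suppose that this holds for both $i$ and $i'$, where $0\le i<i'<m$. Then $w_{i'}<w_i+h$, and also $w_i+h=w_{i+m}<w_{i'}+h$. Hence $0<w_{i'}-w_i<h$. The numbers $w_i$ belonging to such shifts are therefore distinct modulo $h$, so there are at most $h$ of them.
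\end{proof}

The sum $b_1+\dots+b_m$ is Poisson with mean $m\mu$. So for $1\le h\le m$, Lemma \ref{hitting} gives
\[
\P(\tau_h=m)\le\frac hm\cdot\frac{(m\mu)^{m-h}}{2^m(m-h)!}
=h\mu^{1-h}p_m\cdot\frac{m!}{m^h(m-h)!}\le h\mu^{1-h}p_m,
\]
while for $h>m$ the probability is zero. Finally $2\mu=\log4>1$, and so
\[
\sum_{h\ge1}2^{-h}h\mu^{1-h}=\frac12\Big(1-\frac1{2\mu}\Big)^{-2}<7.
\]
Substituting in \eqref{passage} gives $F(2^r)/2^r\le7\sum_{m>r}p_m$. This completes the proof of Proposition \ref{global}, and with it the proof of Theorem \ref{main}.

\medskip
\emph{Remark.} The argument relies on the exact independence provided by Lemma \ref{feller}. We make no claim to simplify Ford's theorem on divisors of integers, for which a substitute for that lemma would be needed.

\end{document}
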